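# An explicit upper bound theorem for Minkowski sums of convex polyhedra and for overlays of fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in closed form, the maximum number of $k$-faces of a pointed Minkowski sum of $r$ convex polyhedra in $\mathbb R^d$. The parameters are the numbers of vertices of the summands and the number $m$ of extreme rays of the recession cone, and $r$ is unrestricted. The case $m=0$ is the upper bound theorem of Adiprasito–Sanyal and Karavelas–Tzanaki, whose bound was not given in closed form. We show that the same bound holds for the overlay of any complete fans of pointed cones, polytopal or not. Finally, we determine the maximum number of $k$-cells of a regular mixed subdivision: exactly for two summands, and in general up to an additive term that does not depend on the numbers of vertices.

## 1 Introduction

The Minkowski sum of $P_1,\dots,P_r\subseteq\mathbb R^d$ consists of the points $p_1+\dots+p_r$ with $p_i\in P_i$. A sum of convex polyhedra is a polyhedron, and its normal fan is the overlay (common refinement) of the normal fans of the summands. Unbounded summands arise naturally. The Newton polyhedron of a product is a Minkowski sum whose recession cone is an orthant. Regular mixed subdivisions, which are dual to arrangements of tropical hypersurfaces and to layers of maxout networks, consist of the bounded faces of sums whose recession cone is a ray.

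We ask for the largest possible number $f_k$ of $k$-faces of such a sum. For one polytope the answer is McMullen's Upper Bound Theorem [12]. Gritzmann and Sturmfels [7] bounded $f_k$ for sums of polytopes in terms of edge directions. In terms of vertex numbers, Fukuda and Weibel [5] treated two 3-polytopes, and Weibel [19] maximized $f_0$ for any number of full-dimensional summands. Karavelas and Tzanaki found the maximum of every $f_k$ for two summands and, with Konaxis, for three [9]. Adiprasito and Sanyal [1] solved the problem for any number of polytopes with any numbers of vertices. Karavelas and Tzanaki [10] then gave a geometric proof for $r<d$ polytopes of dimension $d$, with a bound defined by recursion over subsets of the summands. Montúfar, Ren and Zhang [13] obtained explicit maxima for vertices and upper vertices. Goujon, Etemadi and Unser [6] extended the latter bound to the regions of overlays of convex partitions.

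The proofs in [1] and [10] share the following plan.

1. Encode the faces of the sum by the mixed faces of a simplicial Cayley complex.
2. Prove Dehn–Sommerville equations linking the $h$-vector of the mixed faces to that of the whole complex.
3. Bound the lower halves of both $h$-vectors.
4. Construct summands for which all these bounds are attained.

*Our contribution.* Fix $d\ge2$, $m\ge0$ and $n_1,\dots,n_r\ge1$. For $T\subseteq[r]$ put
$$D_T=m+\sum_{i\in T}(n_i-1).$$
We assume $D_{[r]}\ge d$, since otherwise a generic sum is just a product of simplices and an orthant. For $S\subseteq[r]$ we always write $s=|S|$ and $j^*=d-1+s-j$. For $0\le j\le j^*$ define
$$\Phi^S_j=\Phi^S_{j^*}=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\left[\binom{D_T-d+j}{j}+[D_T<d]\binom{D_T-d+j^*}{j^*}\right].$$
Here $\binom aj=a(a-1)\cdots(a-j+1)/j!$, and $[D_T<d]$ is $1$ if $D_T<d$ and $0$ otherwise. For $0\le k<d$ let
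$$U_k=\sum_{\substack{S\subseteq[r]\\ s<d}}\ \sum_{j=s}^{d-1}\binom{j}{d-1-k}\Phi^S_j. \tag{1.1}$$

We prove the following.

- **Polyhedra** (Theorems 6.3 and 7.1). A pointed sum of polyhedra with $n_1,\dots,n_r$ vertices, whose recession cone has $m$ generators, has at most $U_k$ faces of dimension $k$. One sum attains the bound for all $k$. For generic sums we characterize equality for each $k$ separately.
- **Fans** (Theorem 6.4). The overlay of complete fans of pointed cones with $n_1,\dots,n_r$ maximal cones, restricted to a $d$-dimensional cone with $m$ facets, has at most $U_k$ cones of codimension $k$. The fans need not be polytopal, simple, or in general position.
- **Bounded faces** (Theorem 7.2). We find the maximum number of bounded $k$-faces exactly for $r\le2$. For $r\ge3$ we find it up to an additive term depending only on $d$ and $r$, and we leave the exact value open.

For polytopes, the theorem that Minkowski-neighborly families are extremal is due to [1]. In that case our additions are formula (1.1) and a sharper equality statement. For generic sums of polytopes, equality for one $k\ge\lfloor d/2\rfloor-1$ forces equality for all $k$, whereas the threshold stated in [1] is $k+1\ge(d+2r-2)/2$.

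We follow the four steps above but replace the two $h$-vectors by one inclusion–exclusion polynomial $h^S$ for each set $S$ of summands. Its definition is in the spirit of Stanley's local $h$-vectors [17]. Section 3 builds the complex, and Section 4 shows that $h^S$ is palindromic. Section 5 shows that its distance from the extremal value is, in low degrees, a Hilbert function. The use of face rings here goes back to Stanley [16] and, for Minkowski sums, to [1]. Sections 6 and 7 contain the bounds and the constructions.

## 2 Preliminaries

### 2.1 Configurations and overlays

A *configuration* consists of labelled families $V_1,\dots,V_r$ of $n_1,\dots,n_r$ points in $\mathbb R^d$, together with a family $W$ of $m$ vectors lying in an open linear halfspace. The points need not be distinct or in convex position. Put $V_S=\bigcup_{i\in S}V_i$ and
$$P_S=\sum_{i\in S}\operatorname{conv}V_i+\operatorname{cone}W,\qquad P=P_{[r]},\qquad Y=\{c:\langle c,w\rangle\le0\text{ for all }w\in W\}.$$
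Every pointed sum of polyhedra has the form $P$.

The *colors* of $\tau\subseteq V_{[r]}\cup W$ are the indices $i$ with $\tau\cap V_i\ne\emptyset$. Let $L(\tau)$ be the span of $\tau\cap W$ and of the differences of points of $\tau$ of equal color. The configuration is *generic* if, for all $\tau$,
$$\dim L(\tau)=\min\{d,\ |\tau|-\#\text{colors of }\tau\}.$$
Generic configurations are dense.

Given complete fans $\Sigma_1,\dots,\Sigma_r$, the *overlay* $\Sigma_S$ is the fan of all intersections of a face of $Y$ with one cone of each $\Sigma_i$, $i\in S$. We call $Y,\Sigma_1,\dots,\Sigma_r$ *transversal* if, for every nonzero $c\in Y$, the orthogonal complements of their smallest cones containing $c$ are linearly independent subspaces.

The next lemma is proved in Appendix A.

**Lemma 2.1.**

(i) *Every configuration can be perturbed to a generic one without decreasing, for any $k$, the number of $k$-faces or of bounded $k$-faces of $P$.*

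(ii) *By perturbing $W$ and applying linear maps to the $\Sigma_i$, one can make $W$ generic and $Y,\Sigma_1,\dots,\Sigma_r$ transversal without decreasing the number of cones of any dimension in $\Sigma_{[r]}$.*

### 2.2 Koszul homology in low degrees

Let $M$ be a finitely generated, nonnegatively graded module over a polynomial ring. Let $\Theta=(z_1,\dots,z_\ell)$ be linear forms. We call $\Theta$ *low-regular* on $M$ if the Koszul homology $H_p(\Theta;M)$ vanishes in degrees at most $d$ for all $p\ge1$.

**Lemma 2.2.**

(i) *$\Theta$ is low-regular on $M$ if and only if each $z_i$ is injective on $M/(z_1,\dots,z_{i-1})M$ in degrees less than $d$. In that case*
$$\operatorname{Hilb}(M/\Theta M)\equiv(1-t)^\ell\operatorname{Hilb}(M)\pmod{t^{d+1}}.$$

(ii) *If $0\to M'\to M\to M''\to0$ is exact and $\Theta$ is low-regular on $M$ and $M''$, then it is low-regular on $M'$.*

*Proof.* Write $\Theta=(\Theta',z)$ and use the exact sequence
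$$H_p(\Theta')_{q-1}\xrightarrow{z}H_p(\Theta')_q\to H_p(\Theta)_q\to H_{p-1}(\Theta')_{q-1}\xrightarrow{z}H_{p-1}(\Theta')_q .$$
If $\Theta$ is low-regular, induction on $q$ shows that $\Theta'$ is too, and the case $p=1$ gives the injectivity of $z$. The converse follows from the same sequence. Induction on $\ell$ now proves (i). Part (ii) follows from the exactness of $H_{p+1}(\Theta;M'')\to H_p(\Theta;M')\to H_p(\Theta;M)$. ∎

## 3 The construction of the auxiliary simplicial complex

We treat two settings at once.

**(I)** The configuration is generic, and $\Sigma_i$ is the normal fan of $\operatorname{conv}V_i$. Then $\Sigma_S$ is the normal fan of $P_S$.

**(II)** The $\Sigma_i$ are complete fans of pointed cones, $V_i$ is the set of the $n_i$ maximal cones of $\Sigma_i$, the family $W$ is generic, and $Y,\Sigma_1,\dots,\Sigma_r$ are transversal. Here $n_i\ge d+1$, because among $d$ closed sets covering $S^{d-1}$ one contains antipodal points.

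Transversality also holds in (I). Indeed, let $\tau$ consist of the maximizers of $c\neq0$ in each $V_i$ and the vectors of $W$ orthogonal to $c$. Then $L(\tau)\perp c$, so genericity makes all spanning directions of $L(\tau)$ independent. In particular, the maximizers in each $V_i$ are affinely independent.

**Lemma 3.1.** *To each nonzero cone $G\in\Sigma_i$ one can attach a simplicial ball $\Delta(G)$ of dimension $\operatorname{codim}G$, with vertices in $V_i$, with the following property. Every nonempty simplex $\tau$ of these balls is an interior simplex of exactly one ball $\Delta(G_\tau)$, and $\tau\in\Delta(G)$ if and only if $G\subseteq G_\tau$.*

In (I), take the simplex on the vertices of the face with normal cone $G$. In (II) we use a pulling triangulation, described in Appendix B.

Let $X=Y\cap S^{d-1}$. For $c\in X$ define:

- $\Delta_i(c)=\Delta(G)$, where $G$ is the smallest cone of $\Sigma_i$ containing $c$, and $k_i(c)=\dim\Delta_i(c)$;
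- $\Delta_0(c)$, the full simplex on $\{w\in W:\langle c,w\rangle=0\}$, and $k_0(c)$, its number of vertices;
- $\Delta_S(c)$, the join of $\Delta_0(c)$ and the $\Delta_i(c)$ with $i\in S$.

Put
$$K_S=\bigcup_{c\in X}\Delta_S(c),\qquad K=K_{[r]},\qquad X_\tau=\{c\in X:\tau\in\Delta_{[r]}(c)\}.$$
Then $K_S$ is the subcomplex of $K$ induced on $V_S\cup W$. Let $\mathcal F_S$ be the set of its *mixed* faces, those whose set of colors is exactly $S$. The *cells* of $\Sigma_S$ are the intersections of $X$ with the relative interiors of its nonzero cones.

**Lemma 3.2.**

(i) *The cell of $\Sigma_S$ containing $c$ has dimension $d-1-k_0(c)-\sum_{i\in S}k_i(c)$, and $\Delta_S$ is constant on it.*

(ii) *For $\sigma\in\mathcal F_S$, the set $X_\sigma$ is the closure of a cell of $\Sigma_S$. The faces $\sigma$ belonging to the cell of $c$ are the unions of the vertex set of $\Delta_0(c)$ with one interior simplex of each $\Delta_i(c)$, $i\in S$.*

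(iii) *If $D_A<d$, then $V_A\cup W\in K$, and $X_{V_A\cup W}$ is a sphere of dimension $d-1-D_A$ and a single cell of $\Sigma_A$. All other cells are open balls, and $X_\tau$ is contractible for all other $\tau\in K$. If $D_S\ge d$, the closed cells of $\Sigma_S$ are spherical polytopes.*

*Proof.* By transversality, near each point the overlay is the product of the local fans and a linear space. Together with Lemma 3.1 this gives (i) and (ii).

A nonzero convex cone that is not a linear subspace meets the sphere in a contractible set, and its relative interior meets the sphere in an open ball. In (I), a face $\tau$ with color set $A$ corresponds to a face of $P_A$. The normal cone of that face is a subspace exactly when the face is $P_A$ itself, that is, when $\tau=V_A\cup W$. Also $\dim P_A=\min\{d,D_A\}$, and a $d$-dimensional polyhedron has pointed normal cones. This proves (iii) in (I).

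In (II), all cones of $\Sigma_A$ are pointed and $D_A\ge d$ when $A\ne\emptyset$. The case $A=\emptyset$ is the same as in (I). ∎

Define
$$f_S(x)=\sum_{\sigma\in\mathcal F_S}x^{|\sigma|-s}.$$
In (I), the coefficient of $x^k$ is $f_k(P_S)$ for $k<d$. In (II), it is at least the number of cones of codimension $k$ in $\Sigma_S$, because the facets of $\Delta_S(c)$ belong to the cell of $c$.

## 4 The Dehn–Sommerville equations

From now on $x=t/(1-t)$, so that $1+x=1/(1-t)$. We weight the mixed faces by Euler characteristics. By Lemma 3.2(iii),
$$\tilde f_S(x):=\sum_{\sigma\in\mathcal F_S}\chi(X_\sigma)x^{|\sigma|-s}=f_S(x)+[D_S<d](-1)^{d-1-D_S}x^{D_S}. \tag{4.1}$$
Define
$$h^S(t)=t^s(1-t)^{d-1}\sum_{T\subseteq S}(-1)^{|S\setminus T|}\tilde f_T(x)=\sum_jh^S_jt^j. \tag{4.2}$$

**Theorem 4.1 (Dehn–Sommerville equations).** *We have $h^S_j=0$ unless $s\le j\le d-1$, and $h^S_j=h^S_{j^*}$ for all $j$.*

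*Proof.* Subdivide $X$ into spherical polytopes so that every cell of every $\Sigma_S$ is a union of open faces. For a function $\varphi$ that is constant on open faces, put $\int\varphi=\sum_F(-1)^{\dim F}\varphi(F)$. The indicator of $X_\tau$ has integral $\chi(X_\tau)$. The indicator of a cell of dimension $e$ has integral $(-1)^e$, or $1+(-1)^e$ if the cell is a sphere.

For $c\in X$ and $i\ge1$ set
$$a_0(t)=(1-t)^{-k_0(c)},\qquad a_i(t)=(1-t)\sum_{\tau\in\Delta_i(c)}x^{|\tau|}.$$
Then
$$\sum_{\emptyset\ne\tau\in\Delta_i(c)}x^{|\tau|-1}=1+\frac{a_i(t)-1}{t},\qquad \sum_{\tau\text{ interior}}x^{|\tau|-1}=(-1)^{k_i}a_i(1/t).$$
The first identity is immediate. The second is the reciprocity law for simplicial balls [18, §II.7]. In (I), $a_i=(1-t)^{-k_i}$ and it can be checked directly. Similarly, $\sum_{\tau\in\Delta_0(c)}x^{|\tau|}=a_0(t)$ and $x^{k_0}=(-1)^{k_0}a_0(1/t)$.

Count each $\sigma\in\mathcal F_T$ first over the closed set $X_\sigma$, and then over its open cell using Lemma 3.2. This gives
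$$\tilde f_T=\int a_0(t)\prod_{i\in T}\Bigl(1+\frac{a_i(t)-1}{t}\Bigr)=(-1)^{d-1}\int a_0(1/t)\prod_{i\in T}a_i(1/t).$$
In the second count a spherical cell of dimension $e$ receives weight $(-1)^e(1+(-1)^e)=1+(-1)^e$, as required.

Substituting the two expressions in (4.2) yields
$$h^S(t)=(1-t)^{d-1}\int a_0(t)\prod_{i\in S}(a_i(t)-1)=t^s(t-1)^{d-1}\int a_0(1/t)\prod_{i\in S}(a_i(1/t)-1).$$
Hence $h^S(t)=t^{d-1+s}h^S(1/t)$.

Finally, $(1-t)^{k_i}a_i$ is the $h$-polynomial of a $k_i$-ball, so it has degree at most $k_i$ and constant term $1$. Since $k_0+\sum_ik_i\le d-1$, the first integral expression for $h^S$ is a polynomial of degree at most $d-1$ divisible by $t^s$. ∎

In particular $h^S=0$ for $s\ge d$, which for polytopes is Weibel's linear relation [19].

**Corollary 4.2.** *The coefficient of $x^k$ in $f_{[r]}(x)$ equals*
$$\sum_{s<d}\sum_{j=s}^{d-1}\binom{j^*}{d-1-k}h^S_j=\sum_{s<d}\sum_{j=s}^{d-1}\binom{j}{d-1-k}h^S_j,$$
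*where the outer sums run over $S\subseteq[r]$.*

*Proof.* Since $D_{[r]}\ge d$, Möbius inversion of (4.2) gives
$$f_{[r]}=\tilde f_{[r]}=\sum_St^{-s}(1-t)^{1-d}h^S(t).$$
Now use $t^{j-s}(1-t)^{1-d}=x^{j-s}(1+x)^{j^*}$ and Theorem 4.1. ∎

## 5 The deficiency inequality

If every subset of $V_S\cup W$ were a face, $f_S$ would equal
$$\hat f_S(x)=(1+x)^m\prod_{i\in S}\frac{(1+x)^{n_i}-1}{x}.$$
We measure the shortfall by the power series
$$\delta^S(t)=t^s(1-t)^{d-1}\sum_{T\subseteq S}(-1)^{|S\setminus T|}\bigl(\hat f_T(x)-f_T(x)\bigr)=\sum_j\delta^S_jt^j. \tag{5.1}$$

**Theorem 5.1 (Deficiency inequality).** *For all $S\subseteq[r]$ and $j\le d$ we have $\delta^S_j\ge0$.*

We prove it in Section 5.2, after one lemma.

### 5.1 The ideals of non-faces

Let $R_T=\mathbb R[\xi_v:v\in V_T\cup W]$, viewed as a quotient of $R=R_{[r]}$. Let $I_T\subseteq R_T$ be the Stanley–Reisner ideal of $K_T$. Put $\theta_i=\sum_{v\in V_i}\xi_v$ and $\theta_T=(\theta_i)_{i\in T}$, and fix generic linear forms $y=(y_1,\dots,y_{d-1})$ in $R$.

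**Lemma 5.2.** *The sequence $\Theta=(\theta_T,y)$ is low-regular on $I_T$.*

*Proof.* If $D_T<d$, then $I_T=0$ by Lemma 3.2(iii). So assume $D_T\ge d$, and let $\ell=d-1+|T|$ be the length of $\Theta$. The cells of $\Sigma_T$ form a regular cell decomposition of $X$.

For a cell $G$ of dimension $j$, the complex $\Delta_T(G)$ is a ball (or $\{\emptyset\}$) whose facets have $\ell-j$ vertices. Its face ring is therefore Cohen–Macaulay of dimension $\ell-j$ [18, §II.4]. On each facet the forms $\theta_T$ restrict to independent forms. By the genericity of $y$, the restrictions of $\Theta$ then span all linear forms on that facet, so the face ring modulo $\Theta$ has finite length. Depth sensitivity of the Koszul complex [4, §1.6] shows that the module
$$M^j=\bigoplus_{\dim G=j}\mathbb R[\Delta_T(G)]$$
satisfies $H_p(\Theta;M^j)=0$ for $p>j$. Put $M^{-1}=R_T$. The forms $\Theta$ are independent in $R_T$, so $H_p(\Theta;M^{-1})=0$ for $p\ge1$.

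The restriction maps between face rings, with the incidence signs of the cell decomposition, form a complex
$$M^{-1}\to M^0\to M^1\to\cdots\to M^{d-1}\to0.$$
(Complexes of this kind are familiar from spline theory [2].) In a multidegree with support $\tau$, it is the augmented cellular cochain complex of $X_\tau$. Write $Z^j$, $B^j$ and $\mathcal H^j$ for its cocycles, coboundaries and cohomology. Then $Z^{-1}=I_T$.

For $j\ge0$, Lemma 3.2(iii) shows that $\mathcal H^j$ is nonzero only in multidegrees with support $V_A\cup W$, where $D_A=d-1-j$. Hence $\mathcal H^j$ lives in total degrees at least $d-1-j$.

We claim that $H_p(\Theta;Z^j)$ vanishes in degrees at most $d$ whenever $p\ge j+2$. We use downward induction on $j\ge-1$, the claim being trivial for $j\ge d$. There are exact sequences
$$H_{p+1}(\Theta;B^{j+1})\to H_p(\Theta;Z^j)\to H_p(\Theta;M^j)=0,$$
$$H_{p+2}(\Theta;\mathcal H^{j+1})\to H_{p+1}(\Theta;B^{j+1})\to H_{p+1}(\Theta;Z^{j+1}).$$
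In the second sequence, the right term vanishes in degrees at most $d$ by induction. The left term lives in degrees at least $(p+2)+(d-2-j)\ge d+2$. This proves the claim, and its case $j=-1$ is the lemma. ∎

### 5.2 The proof of Theorem 5.1

Sorting the monomials of $I_T$ by their colors gives
$$\operatorname{Hilb}(I_T)=\sum_{A\subseteq T}x^{|A|}(\hat f_A-f_A).$$
Since $(1-t)x=t$ and $\sum_{A\subseteq T\subseteq S}(-1)^{|S\setminus T|}(1-t)^{|T\setminus A|}=(-t)^{|S\setminus A|}$, it follows that
$$\delta^S=(1-t)^{d-1}\sum_{T\subseteq S}(-1)^{|S\setminus T|}(1-t)^{|T|}\operatorname{Hilb}(I_T). \tag{5.2}$$

Put $\bar I_T=I_T/\theta_TI_T$. By Lemmas 5.2 and 2.2, the sequence $y$ is low-regular on $\bar I_T$, and
$$\operatorname{Hilb}(\bar I_T)\equiv(1-t)^{|T|}\operatorname{Hilb}(I_T)\pmod{t^{d+1}}.$$

The module $\bar I_T$ is graded by the degrees in the separate colors. Its part of degree zero in color $i$ is $\bar I_{T\setminus i}$, because $K_{T\setminus i}$ is an induced subcomplex of $K_T$. For $A\subseteq T$, let $J_{A,T}\subseteq\bar I_T$ be the submodule spanned by the components of positive degree in every color of $A$. For $i\in T\setminus A$, setting the variables of color $i$ to zero gives an exact sequence of $R$-modules
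$$0\to J_{A\cup i,\,T}\to J_{A,T}\to J_{A,\,T\setminus i}\to0.$$

We start from $J_{\emptyset,T}=\bar I_T$ and apply Lemma 2.2(ii) inductively on $|A|$. This shows that $y$ is low-regular on $J=J_{S,S}$. The same sequences give
$$\operatorname{Hilb}(J)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\operatorname{Hilb}(\bar I_T).$$
By (5.2), $\delta^S_j=\dim(J/yJ)_j\ge0$ for $j\le d$. ∎

## 6 Upper bounds

**Definition 6.1.** A generic configuration is *Minkowski-neighborly* if $f_S$ and $\hat f_S$ have the same coefficient of $x^j$ whenever $2j+s\le d-1$.

Equivalently, every subset of $V_S\cup W$ with color set $S$ and at most $(d-1+s)/2$ elements is a face of $K$. For $m=0$ this is the notion used in [10].

**Lemma 6.2.** *For $s<d$ and $0\le j\le j^*$ we have $h^S_j=\Phi^S_j-\delta^S_j\le\Phi^S_j$.*

*Proof.* Add (4.2) and (5.1), and use (4.1). Since
$$\frac{(1+x)^{n_i}-1}{x}-1=\frac{(1-t)^{1-n_i}-1}{t},$$
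we obtain
$$h^S+\delta^S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\Bigl[(1-t)^{d-1-D_T}+[D_T<d]\,t^{d-1+s}(1-1/t)^{d-1-D_T}\Bigr].$$
The coefficient of $t^j$ on the right is $\Phi^S_j$. Since $j\le(d-1+s)/2\le d-1$, Theorem 5.1 applies. ∎

Combining this with Theorem 4.1 and Corollary 4.2, we have in both settings
$$U_k-[x^k]f_{[r]}=\sum_{s<d}\sum_{j=s}^{d-1}\binom{j^*}{d-1-k}\,\delta^S_{\min(j,j^*)}\ \ge\ 0. \tag{6.1}$$

**Theorem 6.3 (Upper bound theorem for sums of polyhedra).** *For every configuration and every $0\le k<d$,*
$$f_k(P)\le U_k.$$
*For a generic configuration, equality holds for a given $k$ if and only if*
$$f_j(P_S)=[x^j]\hat f_S\quad\text{for all }S\text{ and all }j\le k\text{ with }2j+s\le d-1.$$
*In particular, Minkowski-neighborly configurations attain every $U_k$. Conversely, a generic configuration is Minkowski-neighborly if it attains $U_k$ for a single $k\ge\lfloor(d-1)/2\rfloor$, or for a single $k\ge\lfloor d/2\rfloor-1$ when $m=0$.*

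*Proof.* The inequality follows from Lemma 2.1(i) and (6.1).

The binomial coefficient in (6.1) is positive exactly when $j\le k+s$. Put $\kappa_s=\min\{k,\lfloor(d-1-s)/2\rfloor\}$. Equality therefore holds if and only if $\delta^S_j=0$ for all $s<d$ and $j\le s+\kappa_s$. By (5.1), this says that
$$\sum_{T\subseteq S}(-1)^{|S\setminus T|}(\hat f_T-f_T)=O(x^{\kappa_s+1})\qquad\text{for all }S\text{ with }s<d.$$
As $\kappa_s$ is nonincreasing in $s$, Möbius inversion shows that this is equivalent to $\hat f_S-f_S=O(x^{\kappa_s+1})$ for all such $S$.

For the last assertion, note that the condition for $S=\emptyset$ is vacuous when $m=0$. ∎

**Theorem 6.4 (Upper bound theorem for overlays).** *Let $\Sigma_1,\dots,\Sigma_r$ be complete fans of pointed polyhedral cones in $\mathbb R^d$, with $n_1,\dots,n_r$ maximal cones. Let $Y$ be a $d$-dimensional polyhedral cone with $m\ge0$ facets. Then the overlay of $Y,\Sigma_1,\dots,\Sigma_r$ has at most $U_k$ cones of codimension $k$, for $0\le k<d$.*

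*Proof.* Let $W$ consist of the outer facet normals of $Y$. Lemma 2.1(ii) reduces to setting (II), where the number of these cones is at most $[x^k]f_{[r]}$. Now apply (6.1). ∎

For example, when $m=0$, $d=3$, $r=2$ and $n_i\ge4$, formula (1.1) gives $U_2=n_1n_2+n_1+n_2-6$, the value in [5]. For $m\ge1$ it gives $U_0=\sum_{s<d}\prod_{i\in S}(n_i-1)$, the number of upper vertices in [13].

## 7 Tight bound construction

### 7.1 Minkowski-neighborly configurations

As in [11] and [10], each summand is almost a segment and is bent by a moment curve. We also place the directions of the segments on the moment curve, which makes one construction work for every $r$.

Let $\gamma(z)=(1,z,\dots,z^{d-1})$. Identify a linear functional with the polynomial $q$ of degree less than $d$ given by $q(z)=\langle q,\gamma(z)\rangle$. Choose distinct negative numbers $b_1,\dots,b_r$ and distinct positive *nodes* $z_{ij}$, for $0\le i\le r$ and $j\ge1$. With $n=\max_in_i$ and $\varepsilon>0$, put
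$$v_{ij}=j\,\gamma(b_i)-\varepsilon^j\gamma(z_{ij})+e_{ij}\quad(1\le j\le n_i),\qquad w_j=-\gamma(z_{0j})+e_{0j}\quad(1\le j\le m). \tag{7.1}$$
Here the $e_{ij}$ are any vectors of norm at most $\varepsilon^{n+1}$ that make the configuration generic. For small $\varepsilon$, the functional $q=1$ is negative on $W$.

**Theorem 7.1.** *For all sufficiently small $\varepsilon$, the configuration (7.1) is Minkowski-neighborly. Hence $f_k(P)=U_k$ for all $0\le k<d$.*

*Proof.* Let $\sigma$ have color set $S$ and $s+k$ elements, where $2k+s\le d-1$. For $i\in S$, let $\mu_i$ be the largest index with $v_{i\mu_i}\in\sigma$. Let $Z$ be the set of nodes of the other $k$ elements of $\sigma$. The polynomial
$$q_0(z)=\prod_{i\in S}(z-b_i)\prod_{\zeta\in Z}(z-\zeta)^2$$
has degree less than $d$ and is positive at every node outside $Z$. Fix $\Lambda>0$ larger than all $q_0(z_{i\mu_i})$.

We seek $q=q_0+p$, with $\deg p<s+k$, satisfying the following $s+k$ linear conditions:
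$$q(b_i)=-\Lambda\varepsilon^{\mu_i}\ \ (i\in S),\qquad \langle q,w_j\rangle=0\ \ (w_j\in\sigma),\qquad \langle q,v_{ij}-v_{i\mu_i}\rangle=0\ \ (v_{ij}\in\sigma,\ j<\mu_i).$$
Given the first group of conditions, and writing $\mu=\mu_i$, we have
$$\langle q,v_{ij}-v_{i\mu}\rangle=\varepsilon^{\mu}\bigl((\mu-j)\Lambda+q(z_{i\mu})\bigr)-\varepsilon^jq(z_{ij})+O(\varepsilon^{n+1}\|q\|). \tag{7.2}$$

Divide the conditions of the third group by $\varepsilon^j$. The system is then an $O(\varepsilon)$ perturbation of the interpolation problem asking $p$ to vanish on $Z\cup\{b_i:i\in S\}$. That problem has the unique solution $p=0$. So the system has a solution $p=O(\varepsilon)$.

For $j<\mu$ with $v_{ij}\notin\sigma$, the value (7.2) is $-\varepsilon^j(q_0(z_{ij})+O(\varepsilon))<0$. For $j>\mu$, it is at most $\varepsilon^\mu(q_0(z_{i\mu})-\Lambda+O(\varepsilon))<0$. For $w_j\notin\sigma$, we have $\langle q,w_j\rangle=-q_0(z_{0j})+O(\varepsilon)<0$. Thus $q/\|q\|\in X_\sigma$, and $\sigma\in K$. There are finitely many $\sigma$, so one bound on $\varepsilon$ serves for all. ∎

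When all $n_i\ge d+1$, the summands are $d$-polytopes with exactly $n_i$ vertices. Their normal fans show that Theorem 6.4 is also tight.

### 7.2 Bounded faces and mixed subdivisions

Let $B_k$ be the largest number of bounded $k$-faces of $P$ when $W=\{w\}$. Projection along $w$ identifies these faces with the $k$-cells of a regular mixed subdivision of $r$ point sets in $\mathbb R^{d-1}$. Enlarging the recession cone can only destroy bounded faces, so $B_k$ is an upper bound for every $m\ge1$.

Assume $\sum_i(n_i-1)\ge d$, and write $U^0_k$ for (1.1) with $m=0$. A *type* is a vector $(k_1,\dots,k_r)$ with $0\le k_i<n_i$ and $\sum_ik_i=d-1$. Let $N$ be the number of types. Put $E_{d-1}=N$, $E_{d-2}=N-1$, and $E_k=0$ for $k\le d-3$.

**Theorem 7.2.** *For all $r$ and $0\le k<d$,*
$$U^0_k-3^{d-1}\binom{rd}{d-1}\ \le\ B_k\ \le\ U^0_k-E_k .$$
*For $r\le2$ we have $B_k=U^0_k-E_k$, and one configuration attains this for all $k$.*

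For the constructions we need the facets of $Q=\sum_i\operatorname{conv}V_i$, with $V_i$ as in (7.1). Given a facet, let $S$ be the set of colors in which it uses at least two points. For $i\in S$, let $J_i$ be the set of indices it uses in color $i$, with the largest one removed, and let $\alpha_i=\max J_i$. Then $\sum_{i\in S}|J_i|=d-1$, so
$$q_J(z)=\prod_{i\in S}\Bigl((z-b_i)\prod_{j\in J_i\setminus\{\alpha_i\}}(z-z_{ij})\Bigr)$$
has degree $d-1$.

**Lemma 7.3.** *As $\varepsilon\to0$, the outer unit normal of each facet is $q_*+o(1)$, where $q_*=\pm q_J/\|q_J\|$. Moreover $q_*(z_{ij})\ge0$ for $i\in S$ and $j<\alpha_i$. For small $\varepsilon$, the facet is determined by $J=(J_i)_{i\in S}$ and this sign.*

*Proof.* There are finitely many index sets. So it suffices to consider a sequence $\varepsilon\to0$ along which the indices of the facet are fixed and its unit normals $q$ converge to some $q_*$.

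Let $i\in S$ and $\alpha=\alpha_i$, and let $\mu>\alpha$ be the removed index. The equality $\langle q,v_{i\alpha}\rangle=\langle q,v_{i\mu}\rangle$ gives
$$(\mu-\alpha)\,q(b_i)=-\varepsilon^\alpha\bigl(q(z_{i\alpha})+O(\varepsilon)\bigr).$$
Consequently
$$0\ge\langle q,v_{ij}-v_{i\alpha}\rangle=\begin{cases}-\varepsilon^j\bigl(q(z_{ij})+O(\varepsilon)\bigr),&j<\alpha,\\[2pt] \varepsilon^\alpha\bigl(\tfrac{\mu-j}{\mu-\alpha}\,q(z_{i\alpha})+O(\varepsilon)\bigr),&j>\alpha.\end{cases}$$
Thus $q_*(b_i)=0$, and $q_*(z_{ij})\ge0$ for $j<\alpha$, with equality when $j\in J_i$. These are $d-1$ zeros in all, so $q_*$ is a multiple of $q_J$ and has no other zero.

The second case above now forces $\mu=\alpha+1$ if $q_*(z_{i\alpha})>0$, and $\mu=n_i$ if $q_*(z_{i\alpha})<0$. For $i\notin S$, the facet uses $v_{in_i}$ or $v_{i1}$ according to the sign of $q_*(b_i)$. ∎

*Proof of Theorem 7.2.* Put $u=-w$, and consider a generic configuration. Call a facet of $Q$ *rear* if its outer normal is negative on $u$. Call a proper face *hidden* if all facets containing it are rear. The bounded faces of $P=Q+\mathbb R_{\ge0}w$ are exactly the proper faces of $Q$ that are not hidden.

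*Upper bound.* By Lemma 2.1 we may assume genericity. Let $\pi$ be the projection along $w$. Each rear facet contributes a positive multiple of $\lambda_1^{k_1}\cdots\lambda_r^{k_r}$ to the volume of $\sum_i\lambda_i\pi(\operatorname{conv}V_i)$, where $k_i$ is the dimension of its $i$-th summand. These contributions add up to the whole volume.

A mixed volume is positive when its arguments contain segments with independent directions [15, §5.1]. By genericity, every type therefore occurs, and there are at least $N$ rear facets. They project to a subdivision of a polytope, so their adjacency graph is connected, and there are at least $N-1$ hidden ridges. Theorem 6.3 now gives $B_k\le U^0_k-E_k$.

In both constructions below, $Q$ is given by (7.1), so $f_k(Q)=U_k^0$. The conditions imposed on $u$ are open, and we perturb $u$ so that $\langle q_J,u\rangle\ne0$ for all $J$. We then choose $\varepsilon$ small, and the $e_{ij}$ so that the configuration including $w$ is generic. By Lemma 7.3, each $J$ gives at most one rear facet.

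*Lower bound for all $r$.* Take $u=\gamma(1)+\dots+\gamma(d)$. For $j\le d$ choose $z_{ij}$ so close to $j$ that $u$ lies in the interior of $\operatorname{cone}\{\gamma(z_{i1}),\dots,\gamma(z_{id})\}$ for every $i$.

If some $\alpha_i>d$, then $\langle q_*,u\rangle>0$ by Lemma 7.3. So every rear facet has all $J_i\subseteq[d]$, and there are at most $\binom{rd}{d-1}$ rear facets. Each has at most $\prod_i(2^{k_i+1}-1)\le3^{d-1}$ nonempty faces, which proves the lower bound.

*Equality for $r\le2$.* Take
$$u=\gamma(1)+\dots+\gamma(d-2)+\eta\,\gamma(d-1)$$
with $\eta>0$ small. Choose $z_{1j}$ near $j$ for $j\le d-1$. Choose $z_{2j}$ near $d-1-j$ for $j\le d-2$, and $z_{2,d-1}$ near $d-1$. The following then hold.

(a) On the $(d-1)$-dimensional space $\{q:q(b_i)=0\}$, the functional $u$ is a strictly positive combination of the evaluations at $z_{i1},\dots,z_{i,d-1}$.

(b) For $0\le e\le d-2$, on the $(d-2)$-dimensional space $\{q:q(b_1)=q(b_2)=0\}$, it is a strictly positive combination of the evaluations at $z_{11},\dots,z_{1e}$ and $z_{21},\dots,z_{2,d-2-e}$.

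Indeed, in each case the evaluations form a basis of the dual space. The nodes in (b) are near $1,\dots,d-2$, so (b) holds once $\eta$ is small. The nodes in (a) are near $1,\dots,d-1$, so (a) holds once they are close enough.

Suppose some $J_i$ is not an initial segment of the positive integers. Then $\sum_{i\in S}\alpha_i\ge d$. By Lemma 7.3, $q_*$ is nonnegative on one of the node sets in (a) if $s=1$, and on one of those in (b) if $s=2$. Hence $\langle q_*,u\rangle>0$, and the facet is not rear. There is therefore exactly one rear facet of each type.

For $r=1$ this finishes the proof. For $r=2$, the two facets through a hidden ridge have distinct types, which must be of the form $(k_1+1,k_2)$ and $(k_1,k_2+1)$. So the adjacency graph of the rear facets is a path, and there are exactly $N-1$ hidden ridges. A hidden face of smaller dimension would lie in a hidden $(d-3)$-face, around which the rear facets would form a cycle. Hence there are exactly $E_k$ hidden $k$-faces. ∎

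For $r\ge3$, determining $B_k$ requires minimizing the number of hidden faces while keeping $f_k(Q)$ large. We have not done this, and we do not claim that the upper bound in Theorem 7.2 is attained there.

## References

1. K. Adiprasito, R. Sanyal, Relative Stanley–Reisner theory and Upper Bound Theorems for Minkowski sums, *Publ. Math. IHÉS* 124 (2016), 99–163.
2. L. Billera, Homology of smooth splines: generic triangulations and a conjecture of Strang, *Trans. Amer. Math. Soc.* 310 (1988).
3. A. Björner, M. Las Vergnas, B. Sturmfels, N. White, G. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge, 1999.
4. W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge, 1998.
5. K. Fukuda, C. Weibel, On $f$-vectors of Minkowski additions of convex polytopes, arXiv:math/0510470.
6. A. Goujon, A. Etemadi, M. Unser, On the number of regions of piecewise linear neural networks, arXiv:2206.08615.
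7. P. Gritzmann, B. Sturmfels, Minkowski addition of polytopes: computational complexity and applications to Gröbner bases, *SIAM J. Discrete Math.* 6 (1993).
8. B. Grünbaum, *Convex Polytopes*, 2nd ed., Springer, 2003.
9. M. Karavelas, E. Tzanaki, The maximum number of faces of the Minkowski sum of two convex polytopes, arXiv:1106.6254; with C. Konaxis, for three polytopes, arXiv:1211.6089.
10. M. Karavelas, E. Tzanaki, A geometric approach for the upper bound theorem for Minkowski sums of convex polytopes, arXiv:1502.02265.
11. B. Matschke, J. Pfeifle, V. Pilaud, Prodsimplicial-neighborly polytopes, arXiv:0908.4177.
12. P. McMullen, The maximum numbers of faces of a convex polytope, *Mathematika* 17 (1970).
13. G. Montúfar, Y. Ren, L. Zhang, Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums, arXiv:2104.08135.
14. R. T. Rockafellar, R. Wets, *Variational Analysis*, Springer, 1998.
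15. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge, 2014.
16. R. Stanley, The upper bound conjecture and Cohen–Macaulay rings, *Stud. Appl. Math.* 54 (1975).
17. R. Stanley, Subdivisions and local $h$-vectors, *J. Amer. Math. Soc.* 5 (1992).
18. R. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.
19. C. Weibel, Maximal $f$-vectors of Minkowski sums of large numbers of polytopes, arXiv:1002.0155.

## Appendix A. Limits of polyhedra

We extend the classical semicontinuity of face numbers [8, §5.3] to unbounded polyhedra. Closed sets $Q^\nu$ *converge* to $Q$ if every point of $Q$ is a limit of points $p^\nu\in Q^\nu$, and every cluster point of such a sequence of points lies in $Q$. Every sequence of closed sets has a convergent subsequence, possibly with empty limit [14, Ch. 4].

**Lemma A.1.** *Let polyhedra $Q^\nu$ with boundedly many faces converge to a polyhedron $Q$. After passing to a subsequence, for every $k$-face $F$ of $Q$ there are $k$-faces $F^\nu$ of $Q^\nu$ converging to a $k$-dimensional subset of $F$.*

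*Proof.* We may assume that the $k$-faces of the $Q^\nu$ are arranged in finitely many convergent sequences. Their limits are convex subsets of $Q$ of dimension at most $k$. We show that these limits cover $F$.

Let $c$ expose $F$, and let $L$ be a linear complement to the directions of $F$. Take $p\in F$ and $p^\nu\in Q^\nu$ with $p^\nu\to p$. The point $p$ is the only maximizer of $c$ on $Q\cap(p+L)$. Hence the convex sets
$$\{z\in Q^\nu\cap(p^\nu+L):\langle c,z\rangle\ge\langle c,p^\nu\rangle\}$$
shrink to $p$. For large $\nu$, the functional $c$ is therefore maximized on $Q^\nu\cap(p^\nu+L)$ at a vertex, and these vertices tend to $p$. Such a vertex lies in a face of $Q^\nu$ of dimension at most $k$, and so in a $k$-face. Thus $p$ lies in one of the limits.

One of the finitely many limits therefore meets $F$ in dimension $k$. It lies in $Q\cap\operatorname{aff}F=F$. ∎

*Proof of Lemma 2.1.* For (i), approximate the configuration by generic ones. The sums converge to $P$ because $W$ lies in an open halfspace. Distinct faces $F$ give different limits in Lemma A.1, and hence eventually distinct faces $F^\nu$. If $F$ is bounded, then by convexity so is $F^\nu$ for large $\nu$.

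For (ii), approximate $W$ by generic families, and apply to the fans generic linear maps tending to the identity. These put the spans of the cones in general position, which gives transversality. Each $d$-dimensional cone of $\Sigma_{[r]}$ is the limit of the corresponding perturbed intersections, since it has nonempty interior. Every cone of $\Sigma_{[r]}$ is a face of a $d$-dimensional one. Apply Lemma A.1 to these cones and distinguish faces by their limits as before. ∎

## Appendix B. Pulling triangulations for fans

We prove Lemma 3.1 in setting (II). Order $V_i$, and let $V(G)$ be the set of maximal cones containing $G$. For a maximal cone $G$, let $\Delta(G)$ be the single vertex $G$. For any other nonzero cone, define recursively
$$\Gamma(G)=\bigcup_{G'\supsetneq G}\Delta(G'),\qquad \Delta(G)=v*(\Gamma(G)\setminus v),\qquad v=\min V(G).$$
Here $\Gamma(G)\setminus v$ consists of the simplices of $\Gamma(G)$ not containing $v$. Clearly $\Gamma(G)\subseteq\Delta(G)$, and $\Delta(G)$ has vertex set $V(G)$.

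We first show that, for $G'\supsetneq G$, the complex $\Delta(G')$ is the subcomplex of $\Delta(G)$ induced on $V(G')$. We use induction on $\operatorname{codim}G$. Let $\tau\in\Delta(G)$ with $\tau\subseteq V(G')$. Then $\tau\setminus v\in\Delta(G'')$ for some $G''\supsetneq G$. If $\tau\setminus v\ne\emptyset$, the intersection $H$ of the cones in $\tau\setminus v$ contains both $G'$ and $G''$. By induction, $\tau\setminus v\in\Delta(H)\subseteq\Delta(G')$. If $v\in\tau$, then $v=\min V(G')$, so $\Delta(G')$ is a cone with apex $v$. In all cases $\tau\in\Delta(G')$.

For a nonempty simplex $\tau$ of one of these complexes, let $G_\tau$ be the intersection of the cones in $\tau$. By what we have just shown, $\tau\in\Delta(G)$ exactly when $G\subseteq G_\tau$, and $\tau\in\Delta(G)\setminus\Gamma(G)$ exactly when $G=G_\tau$. For maximal $G$ we take $\Gamma(G)=\{\emptyset\}$.

It remains to show that $\Delta(G)$ is a PL ball of dimension $\operatorname{codim}G$ with boundary $\Gamma(G)$. By induction, the balls $\Delta(G')$ with $G'\supsetneq G$ form a regular PL cell decomposition of $\Gamma(G)$. Its face poset is opposite to the poset of nonzero cones of the complete quotient fan $\Sigma_i/G$. Opposite posets have the same order complex, so $\Gamma(G)$ is a PL sphere of dimension $\operatorname{codim}G-1$.

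By Newman's theorem, the closure of the complement of a full-dimensional PL ball in a PL sphere is a PL ball (see [3, §4.7]). Thus $\Gamma(G)\setminus v$ is a PL ball bounded by the link of $v$. The cone over it with apex $v$ is a PL ball with boundary $\Gamma(G)$. ∎
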